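\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Orb}{\mathrm{Orb}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Local mean equicontinuity of graph maps]{A short proof that graph maps
with zero topological entropy are locally mean equicontinuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Oprocha, Yang and Zeng proved that the topological entropy of a graph map
vanishes exactly when all of its orbit closures are mean equicontinuous.
We give a short, self-contained proof. It needs neither Blokh's classification
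of $\omega$-limit sets nor the theory of transitive graph maps, and it treats
all infinite $\omega$-limit sets by one argument. Mean equicontinuity is
obtained from the absence of horseshoes and three elementary properties of
connected subsets of a graph.
\end{abstract}

\maketitle

\section{Introduction}

A complex sequence $(c_n)$ is called \emph{linearly disjoint} from a dynamical
system $(X,f)$ when
\[
 \frac1N\sum_{n=1}^{N}c_n\varphi(f^n(x))\longrightarrow 0
\]
for all $x\in X$ and all continuous $\varphi\colon X\to\mathbb C$. Sarnak's
conjecture \cite{S09} predicts this for the M\"obius function and every system
of zero topological entropy. Karagulyan \cite{K15} verified it for interval
maps. Fan and Jiang \cite{FJ} then showed that two mean stability properties of
a system imply disjointness from all oscillating sequences, and Jiang
\cite{J17} established these properties for interval maps of zero entropy. For
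graphs, Li, Oprocha, Yang and Zeng obtained the following characterization.

\begin{thm}[{\cite[Theorem 1.1]{LOYZ}}]\label{thm:main}
For a continuous map $f$ of a topological graph $G$ into itself, the following
are equivalent:
\begin{enumerate}
\item the topological entropy of $f$ is zero;
\item $(\overline{\Orb_f(x)},f)$ is mean equicontinuous for each $x\in G$.
\end{enumerate}
\end{thm}

Together with \cite{FJ}, it has this consequence.

\begin{thm}[{\cite[Theorem 1.2]{LOYZ}}]\label{thm:mobius}
Graph maps of zero topological entropy are linearly disjoint from all
oscillating sequences, and hence from the M\"obius function.
\end{thm}

The proof of (1)$\Rightarrow$(2) in \cite{LOYZ} rests on Blokh's division of
infinite $\omega$-limit sets into three types \cite{B84,B90}, as presented in
\cite{RS14}. Solenoids are treated through nested cycles of graphs. For the
other two types one passes to an almost conjugate transitive graph map, and
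applies Blokh's theorems that such a map has positive entropy or is essentially
an irrational rotation. The rotation case is completed by a theorem of
Downarowicz and Glasner \cite{DG16} on isomorphic extensions. Later work on
these maps \cite{LOZ,LLO} starts from the same classification. For the
M\"obius conjecture on graphs and local dendrites see also \cite{AAM}.

The purpose of this paper is to prove Theorem~\ref{thm:main} without any of
these tools. Suppose that the entropy is zero and $\omega_f(x)$ is infinite.
Call a continuum a \emph{link} if it contains two points of the orbit of $x$.
The key observation (Lemma~\ref{lem:trap}) is that any interval containing
three points of $\omega_f(x)$ contains $f^n(V)$ for some link $V$ and
infinitely many $n$. If the interval is disjoint from its next $k-1$ images,
then \emph{any} $k$ consecutive images of $V$ are pairwise disjoint, so their
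mean diameter is $O(1/k)$. On the other hand, the images of a link cover
neighborhoods of all but finitely many points of $\omega_f(x)$. These two facts
give mean equicontinuity.

Several ingredients are borrowed. Averaging the diameters of disjoint continua
is the device used for solenoids in \cite{LOYZ}, following \cite{LTY15}; here
the continua need not be periodic, which is why rotations require no separate
treatment. That the images of a set which meets one of its own images form
finitely many connected chains is standard, see \cite{RS14}. The statement of
Lemma~\ref{lem:aperiodic} is due to Sharkovsky for the interval (see
\cite{R17}) and to Blokh for graphs (see \cite{RS14}). Our proof of it uses the
limiting argument familiar from the Butler--McGehee lemma \cite{FW84}. Direct
arguments inside a free interval appear in \cite{DSS,KW} for transitive maps
and in \cite{FHKOR} for recurrent points of dendrite maps. The implication
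(2)$\Rightarrow$(1) is known for all dynamical systems, see \cite{LTY15} and
\cite[Theorem 6.2]{GLZ}. We prove it in a few lines from textbook ergodic
theory. The further results of \cite{LOYZ}, on scrambled tuples, proximality
and nullness, are not considered here.

\section{Preliminaries}

A \emph{dynamical system} $(X,f)$ consists of a compact metric space $(X,d)$
and a continuous map $f\colon X\to X$. We write $h(f)$ for its topological
entropy, $\Orb_f(x)=\{f^n(x):n\ge0\}$, and $\omega_f(x)$ for the set of limit
points of the sequence $(f^n(x))$. The set $\omega_f(x)$ is nonempty and
compact, $f(\omega_f(x))=\omega_f(x)$, and
$\overline{\Orb_f(x)}=\Orb_f(x)\cup\omega_f(x)$. A \emph{continuum} is a
nonempty compact connected set.

\subsection{Mean equicontinuity}\label{sec:mean}
The formula
\[
 D(u,v)=\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}d(f^n(u),f^n(v))
\]
defines a pseudometric on $X$ with $D(f(u),f(v))=D(u,v)$. The system is
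\emph{mean equicontinuous} if for each $\eps>0$ there is $\delta>0$ such that
$d(u,v)<\delta$ implies $D(u,v)<\eps$. It is \emph{locally mean equicontinuous}
if all its orbit closures are mean equicontinuous.

By the triangle inequality and the Lebesgue number lemma, $(X,f)$ is mean
equicontinuous as soon as, for each $\eps>0$, each $p\in X$ has a neighborhood
on which $D(p,\cdot)\le\eps$. The choice of a compatible metric is irrelevant:
given another one $d'$ and $\eps>0$, compactness provides $C$ with
$d'\le\eps+Cd$.

\subsection{Horseshoes}
For $K,K'\subset X$ write $K\to K'$, and say that $K$ \emph{covers} $K'$, if
$f^n(K)\supset K'$ for some $n\ge1$. The following classical fact is our only
use of entropy in proving (1)$\Rightarrow$(2).

\begin{lem}\label{lem:horseshoe}
If a set $A$ has two disjoint nonempty compact subsets $K_0,K_1$ with
$K_0\to A$ and $K_1\to A$, then $h(f)>0$.
\end{lem}

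\begin{proof}
Let $f^{n_i}(K_i)\supset A$. Then $f^{n_i}(A)\supset A$, so $g=f^{n_0n_1}$
satisfies $g(K_i)\supset K_0\cup K_1$ for $i=0,1$. Taking successive preimages,
we find for each word $w_0\dots w_{m-1}\in\{0,1\}^m$ a point $z$ with
$g^j(z)\in K_{w_j}$ for $0\le j<m$. These $2^m$ points are
$(m,\delta)$-separated for $g$ if $0<\delta<d(K_0,K_1)$. Hence
$n_0n_1h(f)=h(g)\ge\log2$.
\end{proof}

\subsection{Connected subsets of a graph}
A \emph{graph} $G$ is a connected union of finitely many arcs, its
\emph{edges}, which meet only at their endpoints. A \emph{graph map} is a
continuous map $G\to G$. Let $L$ be the number of edges. We identify each edge
with $[0,1]$ and let $d$ be the resulting path metric. A \emph{free interval}
is an open subinterval $(a,b)$ of an edge.

\begin{lem}\label{lem:graph}
In a graph $G$ with $L$ edges the following hold.
\begin{enumerate}
\item[(a)] A connected set which meets a free interval $(a,b)$ and misses both
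$a$ and $b$ is contained in $(a,b)$.
\item[(b)] A continuum has at most $4L$ boundary points.
\item[(c)] The diameters of pairwise disjoint continua add up to at most $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $(a,b)$ is open in $G$ and its boundary is $\{a,b\}$.

(b) Suppose that a continuum $K$ has boundary points $s<t<u$ in the interior of
one edge. Choose $a,b\notin K$ close to $s,u$ respectively, so that $a<t<b$.
By (a), $K$ is a subinterval of $(a,b)$. It contains $s$ and $u$, so
$t\in\Int K$, a contradiction. Thus each edge, with its endpoints, contains at
most four boundary points.

(c) The diameter of a continuum is at most its length (Lebesgue measure), and
$G$ has length $L$.
\end{proof}

\section{Local mean equicontinuity and M\"obius disjointness}

\subsection{Proof of Theorem~\ref{thm:main}}
We first dispose of finite $\omega$-limit sets, for which the result is well
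known.

\begin{lem}\label{lem:finite}
In any dynamical system, if $\omega_f(x)$ is finite, then
$Y=\overline{\Orb_f(x)}$ is mean equicontinuous.
\end{lem}

\begin{proof}
Points outside $\omega_f(x)$ are isolated in $Y$, so it is enough to consider
$q\in\omega_f(x)$. Let distinct points of $\omega_f(x)$ be more than $2\eps$
apart, and choose $0<\delta<\eps$ such that $d(u,v)<\delta$ implies
$d(f(u),f(v))<\eps$. For large $m$, every point of the invariant set
$Y'=\overline{\Orb_f(f^m(x))}$ is at distance less than $\delta$ from
$\omega_f(x)$. If $u\in Y'$ and $d(u,q)<\delta$, then the point of
$\omega_f(x)$ nearest to $f(u)$ must be $f(q)$, so $d(f(u),f(q))<\delta$. By
induction, $D(u,q)\le\delta<\eps$. Since $Y\setminus Y'$ is finite, such points
$u$ form a neighborhood of $q$ in $Y$.
\end{proof}

In the next four lemmas, $f\colon G\to G$ is a graph map with $h(f)=0$, and
$x\in G$ is a point for which $\omega=\omega_f(x)$ is infinite. The points
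$x_n=f^n(x)$ are then distinct, and none of them is periodic.

\begin{defn}
A \emph{link} is a continuum in $G$ containing at least two of the points
$x_n$.
\end{defn}

\begin{lem}\label{lem:trap}
If a free interval $I$ contains three points of $\omega$, then there is a link
$V$ such that $f^n(V)\subset I$ for infinitely many $n$.
\end{lem}

\begin{proof}
Let $w_1<w_2<w_3$ be the three points. Choose closed intervals $A,B\subset I$
which are neighborhoods of $w_1,w_3$ respectively, so small that the open
interval $M$ between them contains $w_2$.

The interval $A$ contains infinitely many $x_n$, and therefore two disjoint
links. By Lemma~\ref{lem:horseshoe} one of them, say $V_A$, does not cover $A$.
Likewise, some link $V_B\subset B$ does not cover $B$. We cannot have both
$V_A\to B$ and $V_B\to A$, since this would give $V_A\to A$. So one of these
two links, call it $V$, covers neither $A$ nor $B$.

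Since $V$ contains a point of the orbit of $x$, the set $f^n(V)$ meets $M$ for
infinitely many $n\ge1$. For each such $n$ it misses some $a\in A$ and some
$b\in B$. Hence $f^n(V)\subset(a,b)\subset I$ by Lemma~\ref{lem:graph}(a).
\end{proof}

\begin{lem}\label{lem:spread}
Let $V$ be a link and $Z_N=\bigcup_{n=0}^{N}f^n(V)$. The open set
$O=\bigcup_{N}\Int Z_N$ contains all but finitely many points of $\omega$.
\end{lem}

\begin{proof}
Let $x_s,x_{s+r}\in V$ with $r\ge1$. Then $f^n(V)$ meets $f^{n+r}(V)$ for every
$n\ge0$. So each $Z_N$ is a union of at most $r$ continua, and has at most
$4Lr$ boundary points by Lemma~\ref{lem:graph}(b).

Take $m$ distinct points of $\omega\setminus O$, with pairwise disjoint
connected neighborhoods. No $Z_N$ contains any of these neighborhoods. But for
large $N$ it meets all of them, because it contains $x_s,\dots,x_{s+N}$. Each
of them then contains a boundary point of $Z_N$, so $m\le4Lr$.
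\end{proof}

\begin{lem}\label{lem:aperiodic}
The set $\omega$ contains no periodic point.
\end{lem}

\begin{proof}
Suppose that $Q\subset\omega$ is a periodic orbit. As $\omega$ is infinite,
some free interval disjoint from $Q$ contains five points of $\omega$. Choosing
points of $\Orb_f(x)$ near the outer two as endpoints, we obtain a free
interval $I$ which contains three points of $\omega$, has nonperiodic
endpoints, and satisfies $\overline I\cap Q=\emptyset$.

The orbit of $x$ visits $I$ infinitely often. Since it also accumulates on $Q$,
it stays outside $I$ for arbitrarily long stretches. The last visits before
such stretches give times $n_j\to\infty$ with
\[
 x_{n_j}\in I,\qquad x_{n_j+1},\dots,x_{n_j+j}\notin I.
\]
Let $z\in\omega\cap\overline I$ be a limit point of $(x_{n_j})$. As $I$ is
open, $f^n(z)\notin I$ for all $n\ge1$. The point $z$ is not periodic: either
it is an endpoint of $I$, or it lies in $I$ and never returns there.

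Since $f(\omega)=\omega$, there are $z_j\in\omega$ with $f^j(z_j)=z$ for
$j\ge1$. They are distinct because $z$ is not periodic, and each of them visits
$I$ only finitely often. Let $V$ be a link given by Lemma~\ref{lem:trap}. By
Lemma~\ref{lem:spread}, some $z_j$ lies in some $f^m(V)$. Then
$f^n(z_j)\in f^{m+n}(V)\subset I$ for infinitely many $n$, a contradiction.
\end{proof}

\begin{lem}\label{lem:thin}
For every $k\ge1$ there is a link $V$ such that
\begin{equation}\label{eq:thin}
 \sum_{j=0}^{k-1}\diam f^{n+j}(V)\le L\qquad\text{for all }n\ge0.
\end{equation}
\end{lem}

\begin{proof}
Some edge contains infinitely many points of $\omega$. They have an
accumulation point in $\omega$, which is not periodic by
Lemma~\ref{lem:aperiodic}. Close enough to it there is thus a free interval $I$
which contains three points of $\omega$ and satisfies $I\cap f^j(I)=\emptyset$
for $0<j<k$. Let $V$ be given by Lemma~\ref{lem:trap}.

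If $f^n(V)$ met $f^{n+j}(V)$ for some $n\ge0$ and $0<j<k$, then $f^m(V)$ would
meet $f^{m+j}(V)$ for all $m\ge n$. This is impossible when $f^m(V)\subset I$.
So any $k$ consecutive images of $V$ are pairwise disjoint, and
Lemma~\ref{lem:graph}(c) applies.
\end{proof}

For the converse we use the classical argument that a rigid measure has zero
entropy.

\begin{lem}\label{lem:converse}
Every locally mean equicontinuous system $(X,f)$ has $h(f)=0$.
\end{lem}

\begin{proof}
By the variational principle \cite[Chapter 8]{W82}, $h(f)$ is the supremum of
the entropies of the ergodic invariant probability measures. Let $\nu$ be such
a measure. By the theorems of Birkhoff and Poincar\'e there is a point $y$
which is generic for $\nu$ and recurrent, say $f^{m_j}(y)\to y$ with $m_j\ge1$.
Genericity, and mean equicontinuity of $\overline{\Orb_f(y)}$, give
\[
 \int d(u,f^{m_j}(u))\,d\nu(u)=D(y,f^{m_j}(y))\longrightarrow0.
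\]
Thus $\varphi\circ f^{m_j}\to\varphi$ in $L^1(\nu)$ for Lipschitz $\varphi$. By
density and the invariance of $\nu$, this holds for all $\varphi\in L^1(\nu)$,
in particular for indicator functions. So for every finite Borel partition
$\xi$ we have $H_\nu(\xi\vee f^{-m_j}\xi)\to H_\nu(\xi)$. The usual formula for
entropy \cite[Theorem 4.14]{W82} now yields
\[
 h_\nu(f,\xi)=H_\nu\Bigl(\xi\Bigm|\bigvee_{n\ge1}f^{-n}\xi\Bigr)
 \le H_\nu(\xi\mid f^{-m_j}\xi)
 =H_\nu(\xi\vee f^{-m_j}\xi)-H_\nu(\xi)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:converse} gives (2)$\Rightarrow$(1). Assume that $h(f)=0$ and
let $x\in G$. By Lemma~\ref{lem:finite} we may suppose that
$\omega=\omega_f(x)$ is infinite. Fix $p\in\overline{\Orb_f(x)}$ and $k\ge1$.
Take $V$ from Lemma~\ref{lem:thin}, and let $Z_N$ and $O$ be as in
Lemma~\ref{lem:spread}.

The nonempty invariant set $\omega_f(p)\subset\omega$ has no periodic point by
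Lemma~\ref{lem:aperiodic}, so it is infinite. It therefore meets the open set
$O$, and $f^i(p)\in\Int Z_N$ for some $i$ and $N$. From the closed sets
$V,f(V),\dots,f^N(V)$ discard those that miss $f^i(p)$. The union of the
remaining ones is still a neighborhood of $f^i(p)$. Hence for every $u$ close
enough to $p$, the points $f^i(p)$ and $f^i(u)$ lie in a common set $f^n(V)$.
By \eqref{eq:thin},
\[
 D(p,u)=D(f^i(p),f^i(u))\le L/k.
\]
Since $p$ and $k$ were arbitrary, $\overline{\Orb_f(x)}$ is mean equicontinuous
by the criterion of Subsection~\ref{sec:mean}.
\end{proof}

\begin{rem}
For infinite $\omega_f(x)$ the proof shows slightly more. The point $u$ ranges
over a neighborhood of $p$ in the whole graph, and the bound $L/k$ holds for
the average of $d(f^t(p),f^t(u))$ over every block of $k$ consecutive times
$t\ge i$.
\end{rem}

\subsection{Oscillating sequences and Sarnak's conjecture}
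For completeness we recall how Theorem~\ref{thm:mobius} is deduced in
\cite{LOYZ}. Following \cite{FJ}, call $(c_n)$ \emph{oscillating} if
$\frac1N\sum_{n\le N}c_ne^{2\pi int}\to0$ for every real $t$, and
$\frac1N\sum_{n\le N}|c_n|^\lambda$ is bounded for some $\lambda>1$. The
M\"obius function is oscillating by Davenport's theorem \cite{Dav}.

\begin{thm}[Fan and Jiang \cite{FJ}]\label{thm:FJ}
Suppose that a dynamical system $(X,f)$ satisfies the following:
\begin{enumerate}
\item[(i)] every minimal subsystem is mean equicontinuous;
\item[(ii)] for each $x\in X$ there is a minimal set $K$ with
$\inf_{y\in K}D(x,y)=0$.
\end{enumerate}
Then every oscillating sequence is linearly disjoint from $(X,f)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:mobius}]
We check the hypotheses of Theorem~\ref{thm:FJ}. Minimal sets are orbit
closures, so (i) follows from Theorem~\ref{thm:main}. For (ii), take a minimal
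set $K\subset\omega_f(x)$, a point $z\in K$ and $\eps>0$. By
Theorem~\ref{thm:main}, $D(f^m(x),z)<\eps$ for some $m$. As $f(K)=K$, we can
write $z=f^m(y)$ with $y\in K$, and then $D(x,y)<\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} E. H. el Abdalaoui, G. Askri and H. Marzougui,
\textit{M\"obius disjointness conjecture for local dendrite maps},
arXiv:1803.06201.

\bibitem{B84} A. M. Blokh, \textit{On transitive mappings of one-dimensional
branched manifolds} (Russian), Differential-difference equations and problems
of mathematical physics, Akad. Nauk Ukrain. SSR, Inst. Mat., Kiev, 1984, 3--9.

\bibitem{B90} A. M. Blokh, \textit{Dynamical systems on one-dimensional
branched manifolds I, II, III}, J. Soviet Math. \textbf{48} (1990), 500--508
and 668--674; \textbf{49} (1990), 875--883.

\bibitem{Dav} H. Davenport, \textit{On some infinite series involving
arithmetical functions (II)}, Quart. J. Math. \textbf{8} (1937), 313--320.

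\bibitem{DSS} M. Dirb\'ak, \v{L}. Snoha and V. \v{S}pitalsk\'y,
\textit{Dynamical consequences of a free interval: minimality, transitivity,
mixing and topological entropy}, arXiv:1112.1191.

\bibitem{DG16} T. Downarowicz and E. Glasner, \textit{Isomorphic extensions and
applications}, Topol. Methods Nonlinear Anal. \textbf{48} (2016), 321--338.

\bibitem{FJ} A. Fan and Y. Jiang, \textit{Oscillating sequences, MMA and MMLS
flows and Sarnak's conjecture}, Ergod. Th. Dynam. Sys.,
DOI: 10.1017/etds.2016.121.

\bibitem{FHKOR} M. Fory\'s-Krawiec, J. Hant\'akov\'a, J. Kupka, P. Oprocha and
S. Roth, \textit{Dendrites and measures with discrete spectrum},
arXiv:2104.01356.

\bibitem{FW84} H. I. Freedman and P. Waltman, \textit{Persistence in models of
three interacting predator-prey populations}, Math. Biosci. \textbf{68} (1984),
213--231.

\bibitem{GLZ} F. Garc\'{\i}a-Ramos, J. Li and R. Zhang, \textit{When is a
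dynamical system mean sensitive?}, arXiv:1708.01987.

\bibitem{J17} Y. Jiang, \textit{Zero entropy interval maps and MMLS-MMA
property}, arXiv:1708.05755.

\bibitem{K15} D. Karagulyan, \textit{On M\"obius orthogonality for interval
maps of zero entropy and orientation-preserving circle homeomorphisms},
Ark. Mat. \textbf{53} (2015), 317--327.

\bibitem{KW} D. Kwietniak and F. Wierzbowski, \textit{On mixing and dense
periodicity on spaces with a free arc}, arXiv:2510.15073.

\bibitem{LLO} J. Li, X. Liang and P. Oprocha, \textit{Graph maps with zero
topological entropy and sequence entropy pairs}, arXiv:2108.06724.

\bibitem{LOYZ} J. Li, P. Oprocha, Y. Yang and T. Zeng, \textit{On dynamics of
graph maps with zero topological entropy}, Nonlinearity \textbf{30} (2017),
4260--4276; arXiv:1711.01101.

\bibitem{LOZ} J. Li, P. Oprocha and G. Zhang, \textit{Quasi-graphs, zero
entropy and measures with discrete spectrum}, arXiv:1809.05617.

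\bibitem{LTY15} J. Li, S. Tu and X. Ye, \textit{Mean equicontinuity and mean
sensitivity}, Ergod. Th. Dynam. Sys. \textbf{35} (2015), 2587--2612.

\bibitem{R17} S. Ruette, \textit{Chaos on the interval}, University Lecture
Series 67, American Mathematical Society, Providence, RI, 2017.

\bibitem{RS14} S. Ruette and \v{L}. Snoha, \textit{For graph maps, one
scrambled pair implies Li-Yorke chaos}, Proc. Amer. Math. Soc. \textbf{142}
(2014), 2087--2100.

\bibitem{S09} P. Sarnak, \textit{Three lectures on the M\"obius function,
randomness and dynamics}, lecture notes, IAS, 2009.

\bibitem{W82} P. Walters, \textit{An introduction to ergodic theory}, Graduate
Texts in Mathematics 79, Springer, New York--Berlin, 1982.

\end{thebibliography}

\end{document}
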